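\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.12in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title[Sphere Theorems for Complete Immersed Hypersurfaces]
{Sphere Theorems for Complete Immersed Hypersurfaces with Constant Scalar Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C42, 53C40, 53C24}
\keywords{Constant scalar curvature, complete hypersurface, immersed filling,
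Alexandrov reflection}

\begin{document}

\begin{abstract}
We prove that a complete immersed hypersurface of constant scalar curvature in
Euclidean space is a round sphere if its convex hull contains no line and its
mean curvature is bounded over bounded sets. Neither compactness nor properness
is assumed. We also show that in dimension at least three a properly immersed
example inside a solid cylinder is an embedded hypersurface of revolution. Both
results extend to higher order mean curvatures. They rest on a new construction
of immersed fillings, which applies to noncompact hypersurfaces and to closed
strictly $(n-1)$-convex hypersurfaces in any complete manifold of nonnegative
sectional curvature.
\end{abstract}

\maketitle

\section{Introduction}

Let $F:M^n\looparrowright\R^{n+1}$, $n\ge2$, be an immersed hypersurface. We
always take $M$ to be smooth, connected and complete in the induced metric. We
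write $A$ for the shape operator, $\sigma_k$ for the $k$th elementary symmetric
function of its eigenvalues, $H=\sigma_1$, and $P_1=H\Id-A$. The Gauss equation
reads
\begin{equation}\label{eq:gauss}
 \Scal_M=2\sigma_2=H^2-|A|^2 .
\end{equation}

Yau \cite[Problem~31]{Yau} asked whether a closed hypersurface of constant
scalar curvature must be a sphere. Cheng and Yau \cite{CY} treated nonnegative
sectional curvature. Ros \cite{Ros87,Ros88} treated embedded hypersurfaces and
noted, crediting Pinkall, that it suffices for $F$ to bound a compact immersed
manifold. Li \cite{Li} combined this with the filling theorems of
Huisken--Sinestrari \cite{HS} and Gromov \cite{Gr91}. He settled the two-convex
case, hence the case $n=3$, and the case of at most $(n-2)/2$ negative principal
curvatures. Yau, You and Zhang \cite{YYZ} then answered the question in every
dimension, by proving that each closed cooriented hypersurface of $\R^{n+1}$
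with $P_1\ge0$ bounds a compact immersed manifold.

That solution uses compactness twice. The filling is assembled from compact
hyperplane sections, and Ros's argument integrates over it. For complete
hypersurfaces, the closest result we know is due to Fontenele and N\'u\~nez
\cite{FN}: a bounded complete hypersurface is a sphere if its scalar curvature
\emph{and} its mean curvature are constant. Our main theorem contains both of
these sphere theorems. Call a function on $M$ \emph{bounded over bounded sets}
if it is bounded on $F^{-1}(E)$ for each bounded set $E$. This holds for every
bounded function, and for every continuous function when $F$ is proper.

\begin{theorem}\label{thm:main}
Let $n\ge2$, and let $F:M^n\looparrowright\R^{n+1}$ be a complete immersed
hypersurface with constant scalar curvature and with $|H|$ bounded over bounded
sets. If the convex hull of $F(M)$ contains no line, then $F$ is a
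diffeomorphism onto a round sphere.
\end{theorem}

No sign is imposed on the scalar curvature. The cylinder $S^{n-1}\times\R$ shows
that the hypothesis on the convex hull cannot be dropped.

\begin{corollary}\label{cor:main}
A complete immersed hypersurface of constant scalar curvature in $\R^{n+1}$ is a
round sphere in each of the following cases:
\begin{enumerate}
\item[(a)] its image and its mean curvature are bounded;
\item[(b)] it is properly immersed in a circular cone of half-angle less than
$\pi/2$.
\end{enumerate}
\end{corollary}

By \eqref{eq:gauss}, Theorem~\ref{thm:main} is the case $k=2$ of the next
statement, which fails for $k=1$ \cite{Wente}.

\begin{theorem}\label{thm:sigma-k}
Let $2\le k\le n$, and let $F:M^n\looparrowright\R^{n+1}$ be complete, with
$\sigma_k$ constant and $|A|$ bounded over bounded sets. If the convex hull of
$F(M)$ contains no line, then $F$ is a diffeomorphism onto a round sphere.
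\end{theorem}

We can also classify the proper examples in the first case where a line is
allowed.

\begin{theorem}\label{thm:cylinder}
Let $2\le k\le n-1$, and let $F:M^n\looparrowright\R^{n+1}$ be a proper
immersion with constant $\sigma_k$ whose image lies in a solid cylinder
$B^n\times\R$. Then $F$ is an embedding onto a round sphere or onto a
hypersurface of revolution
$\{(\bar x,z)\in\R^n\times\R:|\bar x-c|=r(z)\}$ with $r>0$.
\end{theorem}

For $k=2$ these hypersurfaces of revolution are described by Leite
\cite{Leite}. For properly \emph{embedded} hypersurfaces, conclusions of this
type go back to Meeks \cite{Meeks} and Korevaar--Kusner--Solomon \cite{KKS} in
the case of constant mean curvature; see \cite{Kor,Rosenberg} for the reflection
method and height estimates for $\sigma_k$. To do without embeddedness we need a
filling.

\begin{definition}
Let $F:M^n\looparrowright N^{n+1}$ have a global unit normal $\nu$. A
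\emph{complete filling} of $F$ is a complete Riemannian manifold $\Omega^{n+1}$
with $\partial\Omega=M$, together with an isometric immersion $G:\Omega\to N$
that extends $F$ and sends the outward unit normal to $\nu$.
\end{definition}

Let $N=\R^{n+1}$. We call $F$ \emph{controlled} if, over each bounded set, $A$
and all its covariant derivatives are bounded and $P_1\ge c\Id$ for some $c>0$.
It is \emph{uniformly controlled} if such bounds hold on all of $M$. A
\emph{confining pair} for $F$ consists of a closed convex set $K$ containing the
unit neighborhood of $F(M)$ and a smooth function $\psi$ on $\R^{n+1}$ with two
properties. First, every set $K\cap\{\psi\le t\}$ is compact. Second, at each
point of $K$ we have $d\psi\ne0$ and $\tr_\Pi D^2\psi<0$ for all
$(n-1)$-planes $\Pi$.

\begin{theorem}\label{thm:filling}
A complete cooriented immersion $F:M^n\looparrowright N^{n+1}$, $n\ge2$, has a
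complete filling in each of the following cases.
\begin{enumerate}
\item[(i)] $N=\R^{n+1}$ and $F$ is uniformly controlled.
\item[(ii)] $N=\R^{n+1}$, and $F$ is controlled and has a confining pair
$(K,\psi)$. One can then take $G(\Omega)\subset K$.
\item[(iii)] $N$ is complete with nonnegative sectional curvature, $M$ is
closed, and $P_1>0$. Then $\Omega$ is compact.
\end{enumerate}
\end{theorem}

The condition $P_1>0$ says that the $n-1$ smallest principal curvatures have
positive sum. Part (iii) extends the strict case of the filling theorem of
\cite{YYZ} to curved ambient spaces. In that setting Gromov
\cite[\S5.3]{Gr14} states a filling theorem when the sum of the $m$ smallest
principal curvatures is positive for some $m<(n+1)/2$; for the convex case see
\cite{Esch}.

\begin{corollary}\label{cor:filling}
Every complete immersed hypersurface of $\R^{n+1}$ with constant positive scalar
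curvature and bounded mean curvature has a complete filling. Every closed
immersed hypersurface of the unit sphere $S^{n+1}$ with $\Scal_M>n(n-1)$ has a
compact filling.
\end{corollary}

We outline the proofs and the ideas they borrow. That a filling is obstructed by
interior collisions of sheets is Gromov's observation \cite{Gr91}, and $P_1>0$
is used in \cite{YYZ} to exclude such collisions in hyperplane sections. We take
no sections. Instead we enlarge a collar of $M$ by small bumps, in the manner of
Andreotti--Grauert \cite{AG}. A local lemma of Helly type shows that a bump can
always be attached, and a maximal enlargement turns out to be complete. For
rigidity we replace Ros's integral identities by Alexandrov reflection
\cite{Alex}, using the Alexandrov function of \cite{KKS}. Its supremum need not
be attained when $F$ is not proper. We therefore maximize over the direction of
reflection as well, which forces a limit of sheets of $M$ to be spherical. The
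closed case of Yau's problem is not used.

Section~\ref{sec:prelim} contains conventions and positivity properties. The
fillings are constructed in Section~\ref{sec:filling}, and the reflection
argument is given in Section~\ref{sec:reflection}. Section~\ref{sec:proofs}
proves Theorems~\ref{thm:sigma-k} and~\ref{thm:cylinder} and ends with the case
that remains open.

\section{Preliminaries and conventions}\label{sec:prelim}

We set $AX=D_X\nu$, so that $A>0$ on a sphere with its outward normal. The
\emph{inner side} of a hypersurface is the side into which $-\nu$ points. If
$v\in TM$ is a unit vector, then $\langle P_1v,v\rangle$ is the trace of $A$ on
$v^\perp$. For a function $\psi$ on $\R^{n+1}$,
\begin{equation}\label{eq:hess}
 \nabla^2(\psi\circ F)=D^2\psi|_{TM}-\langle D\psi,\nu\rangle A .
\end{equation}
For odd $k$, constancy of $\sigma_k$ presupposes a global unit normal. For even
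$k$ we may assume one too. Otherwise we pass to the connected two-sheeted cover
on which it exists, and our theorems would assert that a noninjective map is an
embedding.

If $|A|$ is bounded over bounded sets, then by completeness each point of $M$
over a given bounded set is the center of a graph over a tangent disc of uniform
radius, with uniformly bounded $C^2$ norm. We call this graph the \emph{sheet}
through the point.

We use the following standard facts \cite{CNS,Kor}. The G\aa rding cone
$\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$ is the component of $\{\sigma_k>0\}$
containing $\Id$. It is convex and is preserved by adding nonnegative matrices.
On it, $\sigma_k^{1/k}$ is elliptic and concave, and
$(\sigma_j/\binom nj)^{1/j}$ is nonincreasing for $1\le j\le k$. Suppose that
two graphs with $A\in\Gamma_k$ and the same constant $\sigma_k$ are tangent at a
point, with the same normal. Near that point their difference solves a linear
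elliptic equation without zeroth order term, so the strong maximum principle and
Hopf's boundary lemma apply to it.

\subsection{Positivity and regularity}

\begin{lemma}\label{lem:positivity}
Under the hypotheses of Theorem~\ref{thm:sigma-k} or
Theorem~\ref{thm:cylinder}, $F$ has a confining pair, and $\nu$ can be chosen so
that $A\in\Gamma_k$ everywhere.
\end{lemma}

\begin{proof}
Since $\sigma_k$ is constant and $M$ is connected, the second claim follows once
$A\in\Gamma_k$ at one point.

In Theorem~\ref{thm:sigma-k}, let $K$ be the closed unit neighborhood of the
convex hull of $F(M)$. It contains no line, so its recession cone is pointed.
Hence there are a unit vector $e_0$ and constants $a\in(0,1]$ and $b$ with
\begin{equation}\label{eq:cone}
 \langle x,e_0\rangle\le b-a|x|\qquad\text{for }x\in K.
\end{equation}
The function $\psi=-\langle x,e_0\rangle-\frac a2\sqrt{1+|x|^2}$ has
$D^2\psi<0$ and $|D\psi|\ge\frac12$, and it tends to $+\infty$ on $K$. So
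$(K,\psi)$ is a confining pair.

We now argue as in Omori's maximum principle \cite{Omori}. For small $\eps>0$
choose $p$ with $\psi(F(p))<\inf\psi\circ F+\eps$. These points lie over a fixed
bounded set, so their sheets are graphs over discs $|w|\le\delta$ with $\delta$
independent of $\eps$. On such a sheet, $\psi\circ F+2\eps|w|^2/\delta^2$ has an
interior minimum. There \eqref{eq:hess} gives
$-\langle D\psi,\nu\rangle A\ge-D^2\psi|_{TM}-C\eps\Id$, which is positive for
small $\eps$. Thus $A$ is definite at that point, and we choose $\nu$ to make it
positive.

In Theorem~\ref{thm:cylinder}, let $K$ be a larger solid cylinder, translated so
that it misses $\{\bar x=0\}$, and put $\psi=\eps z^2-|\bar x|^2$ with
$0<\eps<1$. Then $\tr_\Pi D^2\psi\le2\eps-2(n-2)<0$, and $(K,\psi)$ is a
confining pair. As $F$ is proper, $\psi\circ F$ attains its minimum. There, with
$\nu=-D\psi/|D\psi|$, formula \eqref{eq:hess} and interlacing show that the
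ordered eigenvalues of $|D\psi|A$ are at least $-2\eps,2,\dots,2$. For small
$\eps$ this gives $A\in\Gamma_{n-1}\subset\Gamma_k$.
\end{proof}

\begin{lemma}\label{lem:control}
Let $k\ge2$. Suppose that $A\in\Gamma_k$, that $\sigma_k=\binom nk\kappa^k$ for
a constant $\kappa>0$, and that $|A|$ is bounded over bounded sets. Then
$H\ge n\kappa$, and $F$ is real analytic and controlled. It is uniformly
controlled if $|A|$ is bounded.
\end{lemma}

\begin{proof}
We have $H\ge n\kappa$ and $\sigma_2\ge\binom n2\kappa^2$. By \eqref{eq:gauss},
each principal curvature $\lambda$ satisfies $H^2-\lambda^2\ge2\sigma_2$. Hence
$|\lambda|<H$ and
\begin{equation}\label{eq:P1}
 P_1\ge\frac{\sigma_2}{H}\Id .
\end{equation}
Over a bounded set, $A$ stays in a compact subset of $\Gamma_k$. The sheets
therefore solve a concave, uniformly elliptic equation with uniform $C^2$
bounds. The Evans--Krylov and Schauder estimates \cite[Chapters 6 and 17]{GT}
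bound all higher derivatives on smaller sheets. Smooth solutions of analytic
elliptic equations are analytic \cite{Morrey}.
\end{proof}

\section{Construction of complete fillings}\label{sec:filling}

In this section $N$ is as in Theorem~\ref{thm:filling}. All balls on which we
work are small normal coordinate balls. Segments in them are taken in normal
coordinates.

\subsection{A local lemma}

A $C^2$ function $\phi$ on an open subset of $N$ is \emph{admissible} if, at
each of its zeros,
\begin{equation}\label{eq:admissible}
 d\phi\ne0\quad\text{and}\quad\tr_\Pi\nabla^2\phi<0
 \quad\text{for every $(n-1)$-plane }\Pi\subset\ker d\phi .
\end{equation}
A \emph{compact family} is a set of pairs $(x,\phi)$, with $\phi$ admissible on
a ball of fixed radius about $x$, in which every sequence has a subsequence such
that the points converge and the functions converge locally in $C^2$ to an
admissible function. Halving the radius and moving the centers by less than the
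new radius gives another compact family.

\begin{lemma}\label{lem:helly}
Let $\Phi$ be a compact family and let $\rho>0$. There are $\rho'\in(0,\rho)$
and $\mu>0$ such that the following hold whenever $(x,\phi_i)\in\Phi$ for
$i=1,2,3$.
\begin{enumerate}
\item[(a)] If $\phi_i(x)\le0$ for all $i$, then some $x'\in B(x,\rho')$
satisfies $\phi_i(x')<-\mu$ for all $i$.
\item[(b)] Any two points of $B(x,\rho')\cap\{\phi_1<0,\phi_2<0\}$ are joined in
$\{\phi_1<0,\phi_2<0\}$ by a path of length less than $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first find $\rho'$ for (b), and then $\mu$ for (a). By compactness it is
enough to treat fixed admissible functions together with all their small $C^2$
perturbations. A function that is negative at $x$ can be ignored, and (b) is
vacuous if a function is positive at $x$. So assume that all the $\phi_i$ vanish
at $x$, repeating a function if necessary.

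(b) Suppose first that $d\phi_1$ and $d\phi_2$ are both positive on some vector
$\partial_z$ at $x$. In a small box that is thin in the directions transverse to
$\partial_z$, both functions increase with $z$ and are negative on the bottom
face. Two points are then joined by going down, across and up.

Otherwise $d\phi_2$ is a negative multiple of $d\phi_1$ at $x$. In normal
coordinates $(w,z)\in\R^n\times\R$ with $\partial_z$ along $\nabla\phi_1$, the
set in question is $\{u_-(w)<z<u_+(w)\}$. The function $u=u_+-u_-$ vanishes to
first order at $0$, and
\[
 D^2u(0)=-\Bigl(\frac{\nabla^2\phi_1}{|d\phi_1|}
 +\frac{\nabla^2\phi_2}{|d\phi_2|}\Bigr)\Big|_{\R^n}.
\]
This form has positive trace on every hyperplane of $\R^n$, so it has at least
two positive eigenvalues. Split $w=(w',w'')\in\R^2\times\R^{n-2}$ accordingly.
Choose a small closed disc $B'$, and then a much smaller closed ball $B''$, so
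that $u$ has positive definite Hessian in $w'$ on $B'\times B''$ and is positive
on $\partial B'\times B''$. Both properties persist under perturbation.

A convex function on a line is nondecreasing along one of the two rays from any
point. Hence each point of $B'\times B''$ with $u>0$ is joined to the connected
set $\partial B'\times B''$ by a segment on which $u>0$. Lifting these paths to
$z=(u_++u_-)/2$ and adding vertical segments proves (b). The paths are as short
as we like if the box is small.

(a) It suffices to find points arbitrarily near $x$ at which all three functions
are negative. Let
\[
 \Lambda=\Bigl\{m\in[0,1]^3:\ \sum m_i=1,\ \sum m_i\,d\phi_i(x)=0\Bigr\}.
\]
If $\Lambda$ is empty, the three functions decrease in a common direction.
Otherwise $S=\bigcap\ker d\phi_i(x)$ has dimension at least $n-1$, and $\Lambda$
is a segment or a point because $d\phi_i(x)\ne0$. By \eqref{eq:admissible}, none
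of the forms $Q_m=\sum m_i\nabla^2\phi_i|_S$, $m\in\Lambda$, is nonnegative.

Dines's theorem \cite{Dines} says that the joint range of two real quadratic
forms is a convex cone in $\R^2$. Apply it to the forms at the endpoints of
$\Lambda$. If their range missed the open negative quadrant, a separating line
would give a nonnegative $Q_m$. Hence some $v\in S$ satisfies $Q_m(v,v)<0$ for
all $m\in\Lambda$.

It follows that the affine space
$\{(\nabla^2\phi_i(v,v)+d\phi_i(w))_{i=1}^3:w\in T_xN\}$ meets the open negative
octant. Indeed, a separating functional would be an $m\in\Lambda$ with
$Q_m(v,v)\ge0$. For the corresponding $w$, all three functions are negative at
$\exp_x(sv+\frac12s^2w)$ for small $s>0$.
\end{proof}

\subsection{Collars, bumps and partial fillings}

\emph{The collar.} Put $G(p,s)=\exp_{F(p)}(-s\nu(p))$. There is a continuous
function $\tau:N\to(0,1)$ such that $G$ is a local diffeomorphism on
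$T=\{0\le s\le\tau(F(p))\}$ and, over each bounded set, the level sets of $s$ in
$T$ have bounded geometry and uniformly positive $P_1$. On these level sets
$\nabla^2s$ is minus the second fundamental form.

Choose a smooth function $\omega>0$ on $N$ with $|\nabla\omega|\le\frac12$ and
$\omega\circ G<\frac12\tau\circ F$ on $T$. Take it so small in $C^2$ on each
bounded set that $s-\omega\circ G$ satisfies \eqref{eq:admissible} at all points
of $T$, uniformly over bounded sets. A locally finite sum of cutoff functions
with small coefficients will do. In cases (i) and (iii) we take $\tau$ and
$\omega$ constant. The \emph{collar} is
\[
 X_0=\{(p,s)\in T:s<\omega(G(p,s))\}.
\]
We also put $\eps(x)=\inf_{B(x,1)}\omega$.

\emph{Barriers.} We fix a family of pairs $(x,g)$, called barriers, with
$g(x)=0$ and $|\nabla g(x)|=1$. In case (ii) they are
\[
 g=\frac{\psi-\psi(x)}{|D\psi(x)|},\qquad x\in K.
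\]

In cases (i) and (iii) put $r_0=n/\inf H$. By the usual focal point estimate,
every inward normal geodesic has a focal point within distance $r_0$. Let
$p\in M$ and $r\in[\omega/2,r_0]$, and let $\gamma$ be the geodesic from $F(p)$
with velocity $-\nu(p)$. Take Fermi coordinates $(w,z)$ along $\gamma$; they
define a local diffeomorphism on a tube of uniform width. In them $M$ is a graph
$z=u(w)$ near $p$. Let $\beta(w,z)$ be the length of the $z$-line from
$(w,u(w))$ to $(w,z)$. Then
\[
 \beta(w,z)=z-\tfrac12\langle A_pw,w\rangle
 -\tfrac12\int_0^z\langle R(w,\dot\gamma)\dot\gamma,w\rangle+O(|w|^3).
\]
The barrier is $g=\beta-r$, read in the chart around $x=\gamma(r)$. The
Christoffel symbols vanish along $\gamma$, and the curvature term is
nonnegative. Hence $\nabla^2g\le-A_p$ on $\ker dg(x)$, and $g$ satisfies
\eqref{eq:admissible} near $x$. In Euclidean space, $\{g=0\}$ is just a
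translate of a sheet of $M$.

In all three cases, the barriers centered in a bounded set form a compact
family. In cases (i) and (iii) the bounds are uniform over all barriers.

\emph{Bumps.} Given a barrier $(x,g)$, choose $\delta<\eps(x)/100$ with the
following properties. In normal coordinates on $U=B(x,\delta)$ the metric is
nearly Euclidean, and $|Dg-Dg(x)|\le1/20$. Moreover \eqref{eq:admissible} holds
for $g$ at every point near $\overline U$. Next choose a radial cutoff function
$\chi$ supported in $B(x,\delta/2)$, with $0\le\chi\le\delta/10$ and
$\chi(x)>0$. Take it so small in $C^2$ that the functions
\[
 f_t=g-t\chi,\qquad0\le t\le1,
\]
are admissible and satisfy $|Df_t-Dg(x)|\le1/10$. The \emph{bump} of $(x,g)$ is
the increasing family of open sets $D_t=U\cap\{f_t<0\}$. Choose
$\eta\in(0,\delta)$ with $B(x,\eta)\subset D_1$.

Put $x_0=x-\frac\delta2Dg(x)\in D_0$. At a zero $x'$ of $f_t$ we have
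$\langle Dg(x),x'-x_0\rangle\ge3\delta/10$, and so $df_t(x'-x_0)>0$. Thus every
$D_t$ is star-shaped about $x_0$, and the segment $[x_0,x)$ lies in $D_0$.

In case (ii) we require in addition that $\supp\chi$ lie in the convex hull of
$D_0$. This is possible because $D^2g(v,v)<0$ for some $v\in\ker dg(x)$, so that
$x$ is the midpoint of two points of the open set $D_0$.

By compactness we can take $\delta$, $\eta$ and the profile of $\chi$ to be the
same for all barriers in cases (i) and (iii). In case (ii) we take them to
depend only on the integer part of $|x|$. These choices are now fixed.

\emph{Partial fillings.} Let $X$ be a connected Hausdorff manifold with boundary
$M$, and let $G:X\to N$ be a local diffeomorphism. Suppose that $(X,G)$ contains
the collar $(X_0,G)$ as an open subset. A \emph{section} over an open set
$V\subset N$ is a continuous map $\iota:V\to X\setminus M$ with
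$G\circ\iota=\mathrm{id}$. Two sections that agree at a point agree along every
path from it in their common domain.

We call $X$ a \emph{partial filling} if each point of $X\setminus X_0$ is of the
form $\iota(x')$, where $\iota$ is a section over the set $D_1$ of some bump and
$x'\in\supp\chi$. In case (ii) we also require $G(X)\subset K$. The collar
itself is a partial filling.

Give $X$ the pullback metric and put $d=\dist(\cdot,M)$. The points added to $X$
by metric completion are called \emph{ideal points}. Both $G$ and $d$ extend to
them. Since $M$ is complete, a path of finite length from $M$ to an ideal point
$\xi$ must cross the whole collar. As $|\nabla s|=1$ and
$|\nabla\omega|\le\frac12$, this gives
\begin{equation}\label{eq:ideal}
 d(\xi)\ge\omega(G(\xi)).
\end{equation}

A \emph{patch} at $y\in X$ consists of an admissible function $\phi$ on a ball
about $G(y)$, with $\phi(G(y))<0$, and a section $\iota$ over $\{\phi<0\}$
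through $y$. The definition of a partial filling gives the following property.
\begin{enumerate}
\item[(P)] For each bounded set $E\subset N$ and each $\eps'>0$, all points $y$
over $E$ with $d(y)>\eps'$ have patches whose functions lie in one compact
family.
\end{enumerate}
Indeed, for $y\in X_0$ we use $s-\omega\circ G$ on a small ball about $y$ in
$T$. For any other $y$ we use the function $f_1$ of its bump on
$B(G(y),\delta/4)$.

\subsection{Attaching a bump}

\begin{proposition}\label{prop:attach}
Let $X$ be a partial filling, and consider the bump of a barrier $(x,g)$. Put
$\eps=\eps(x)$. Suppose that $\iota_0$ is a section over $D_0$ with
$d(\iota_0(x_0))\ge\frac34\eps$. Then $X$ is an open subset of a partial filling
in which $\iota_0$ extends to a section over $D_1$.
\end{proposition}

\begin{proof}
Call $t\in[0,1]$ \emph{good} if there is a set $C_t\subset G^{-1}(D_t)$ that is
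relatively open and closed, contains $\iota_0(D_0)$, is disjoint from $M$, and
is mapped injectively by $G$. The value $0$ is good, with $C_0=\iota_0(D_0)$. We
show that $1$ is good by taking steps of uniform size.

\emph{Step 1: distance from $M$.} Let $t$ be good and let $y\in C_t$. Lift the
segment from $G(y)$ to $x_0$, starting at $y$. The lift stays in $C_t$ for as
long as it exists. So it either converges to an ideal point or ends at
$\iota_0(x_0)$. Its length is at most $3\delta$, and \eqref{eq:ideal} gives
\begin{equation}\label{eq:far}
 d>\tfrac23\eps\qquad\text{on }C_t .
\end{equation}

\emph{Step 2: attached points.} Let $\Phi$ be a compact family containing the
functions $f_t$ centered at points of $B(x,3\delta/4)$, the patch functions
given by (P) for $E=U$ and $\eps'=\eps/4$, and the small recenterings of these
patch functions. Only patches from $\Phi$ are used below. Fix $\rho<\delta/20$,
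less than a tenth of the radius of $\Phi$, and take $\rho'$ and $\mu$ from
Lemma~\ref{lem:helly}. Let $t$ be good, and let $t<t'\le1$ with
$(t'-t)\max\chi<\mu$. Put
\[
 W=\{y\in G^{-1}(D_{t'}\cap B(x,3\delta/4)):d(y)>\eps/4\}.
\]

Let $(\phi,\iota)$ be a patch at $y\in W$. Call a point of
$B(G(y),\rho')\cap\{\phi<0,f_t<0\}$ a \emph{foot} of the patch. Feet exist: by
Lemma~\ref{lem:helly}(a) there is a point with $\phi<0$ and $f_{t'}<-\mu$, and
there $f_t<0$. By part (b), any two feet are joined in $\{\phi<0\}\cap D_t$.
Hence $\iota$ sends either all feet or none into $C_t$. In the first case we say
that $y$ is \emph{attached}.

This does not depend on the patch. For two patches $(\phi_i,\iota_i)$ at $y$,
part (a) applied to $\phi_1,\phi_2,f_{t'}$ gives a common foot. Part (b) joins
it to $G(y)$ in $\{\phi_1<0,\phi_2<0\}$, so $\iota_1$ and $\iota_2$ agree there.
We record three consequences.
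\begin{itemize}
\item Being attached is locally constant on $W$, since one patch and one foot
serve all nearby points.
\item A point $y\in W$ over $D_t$ is attached if and only if $y\in C_t$, since
$G(y)$ is then a foot.
\item An attached point lies within distance $\rho$ of $C_t$, by part (b). So it
has $d>\eps/2$, by \eqref{eq:far}.
\end{itemize}

\emph{Step 3: $t'$ is good.} Let $C_{t'}$ be the union of $C_t$ and the attached
points. It is disjoint from $M$, and over $D_t$ it coincides with $C_t$. A point
over $D_{t'}\setminus D_t$ lies over $\supp\chi$. So it either belongs to $W$,
or has $d\le\eps/4$ and a neighborhood disjoint from $C_{t'}$. Hence $C_{t'}$ is
open and closed in $G^{-1}(D_{t'})$.

Suppose that $y_1,y_2\in C_{t'}$ have the same image. If it lies in $D_t$, then
$y_1=y_2$. Otherwise both points are attached. Their patches $(\phi_i,\iota_i)$
have a common foot $x'$, by part (a). The points $\iota_1(x')$ and $\iota_2(x')$
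lie in $C_t$, so they are equal. By part (b), $x'$ is joined to $G(y_1)$ in
$\{\phi_1<0,\phi_2<0\}$, and therefore $y_1=y_2$. Thus $t'$ is good, and after
finitely many steps $1$ is good.

\emph{Step 4: gluing.} Glue $D_1$ to $X$ by identifying $y\in C_1$ with $G(y)$.
This identifies two open sets by a diffeomorphism. The graph of the
identification is closed in $X\times D_1$, because $C_1$ is closed in
$G^{-1}(D_1)$. The quotient is therefore a connected Hausdorff manifold with
boundary $M$. Its new points lie over $D_1\setminus D_0\subset\supp\chi$. In
case (ii), $\supp\chi$ lies in the convex hull of $D_0\subset K$, hence in $K$.
So the quotient is a partial filling.
\end{proof}

\subsection{Completeness of a maximal filling}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:filling}}]
Order the isomorphism classes of partial fillings by open embeddings that
commute with $G$ and are the identity on $X_0$. Such an embedding is unique, by
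connectedness, so every chain has a union. This union is again a partial
filling; it is second countable because it is a connected Riemannian manifold.
By Zorn's lemma there is a maximal partial filling $X$. We claim that it has no
ideal points.

Suppose that it has some. We shall find a barrier $(x,g)$, a point $y$ over $x$
at distance less than $\eta$ from an ideal point, and a section $\iota_0$ over
$D_0$ that tends to $y$ along $[x_0,x)$. By \eqref{eq:ideal} we then have
$d(\iota_0(x_0))\ge\frac34\eps(x)$. By Proposition~\ref{prop:attach} and
maximality, $\iota_0$ extends over $D_1\supset B(x,\eta)$ within $X$, and the
extension passes through $y$. Then no ideal point lies within distance less than
$\eta$ of $y$, a contradiction.

\emph{Cases (i) and (iii).} Let $\theta\ge\omega$ be the infimum of $d$ over the
ideal points. Take a path of length less than $\theta+\eta/4$ from $M$ to an
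ideal point $\xi$, and let $y$ be its point at arclength $\theta-\eta/4$. Then
$\dist(y,\xi)<\eta/2$, and $r=d(y)$ satisfies $\omega/2\le r<\theta$. The set
$\{d\le r\}$ stays a positive distance from all ideal points. So the usual
Hopf--Rinow argument gives a minimizing normal geodesic $\tilde\gamma$ from some
$p\in M$ to $y$. In particular $r\le r_0$. Let $(x,g)$ be the barrier of
$(p,r)$, so that $x=G(y)$.

Use $(w,\beta)$ as coordinates on a thin tube $|w|\le\delta_1$ around
$G\circ\tilde\gamma$. Here $\delta_1\le\omega/10$ is fixed, and we take $\delta$
in the definition of the bumps small enough for $U$ to lie in this tube. The
part $0\le\beta\le\omega/2$ lifts to the collar. Suppose that the part
$0\le\beta<s$ has been lifted, where $\omega/2\le s\le r$. The lift is
Lipschitz, so it extends to the face $\beta=s$ with values in the completion of
$X$. On that face $d\le s<\theta$, by following the $\beta$-lines. Also
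$d\ge s-2\delta_1>0$, by comparison with $\tilde\gamma(s)$. So the face lifts to
$X\setminus M$, and the lift continues beyond it. Hence the whole part
$0\le\beta\le r$ lifts, and this provides $\iota_0$.

\emph{Case (ii).} Let $\theta$ be the infimum of $\psi\circ G$ over the ideal
points. It is finite, and the ideal points with $\psi\circ G\le\theta+1$ lie
over a compact subset of $K$. Choose $\rho>0$ much smaller than all values of
$\eta$ for barriers centered within distance one of this subset. By
\eqref{eq:ideal} and (P), all points $y'$ within distance $\rho$ of these ideal
points have patches $(\phi,\iota)$ in one compact family.

Apply Lemma~\ref{lem:helly} to $\phi$ and $\psi-\psi(G(y'))$. It gives a point
$y$ of the patch with $\dist(y,y')<\rho$ and
$\psi(G(y))<\psi(G(y'))-\mu$, where $\mu>0$ does not depend on $y'$. Choosing
$y'$ with $\psi(G(y'))<\theta+\mu$, we obtain $\psi(G(y))<\theta$, with $y$
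within distance $2\rho$ of an ideal point.

Take the barrier at $x=G(y)$. Lift the segment from $x$ to $x_0$ starting at
$y$, and then lift the segments from $x_0$ to the points of $D_0$. These lifts
meet no ideal point, because $\psi<\theta$ along them. They do not meet $M$,
because they stay within distance $3\delta$ of $y$, while
$d(y)\ge\eps(x)-2\rho$. They define $\iota_0$.

Thus $\Omega=X$ is complete. Every point of $\Omega$ is joined to $M$ by a
minimizing normal geodesic, so
\begin{equation}\label{eq:inradius}
 d\le n/\inf H\qquad\text{on }\Omega
\end{equation}
whenever $\inf H>0$. In case (iii) it follows that $\Omega$ is compact.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:filling}}]
In both cases the Gauss equation gives $\sigma_2>0$. So $H$ never vanishes, and
there is a global normal with $H>0$. Then $A\in\Gamma_2$, and \eqref{eq:P1}
holds. In $\R^{n+1}$ apply Lemma~\ref{lem:control} and
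Theorem~\ref{thm:filling}(i). In $S^{n+1}$ apply Theorem~\ref{thm:filling}(iii).
\end{proof}

\section{Alexandrov reflection on a complete filling}\label{sec:reflection}

Let $F$ satisfy the hypotheses of Theorem~\ref{thm:sigma-k} or
Theorem~\ref{thm:cylinder}. By Lemmas~\ref{lem:positivity}
and~\ref{lem:control}, it has the filling $G:\Omega\to K$ constructed in
Theorem~\ref{thm:filling}(ii). The collar gives the following uniform
description of $\Omega$ near $M$. For $q\in M$ over a bounded set, let $B$ be a
ball of small uniform radius about $F(q)$. Then $G$ maps the component of
$G^{-1}(B)$ containing $q$ bijectively onto the closed inner side in $B$ of the
sheet through $q$. We call this component the \emph{inner neighborhood} of $q$.

Let $p\in M$ and $e\in S^n$. If $\langle\nu(p),e\rangle>0$, let
$\ell(p,e)\in(0,\infty]$ be the first positive time at which the geodesic of
$\Omega$ leaving $p$ with velocity $-e$ meets $M$. Otherwise put $\ell(p,e)=0$.
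The function $\ell$ is lower semicontinuous. Hence the Alexandrov function
\[
 \alpha(p,e)=\langle F(p),e\rangle-\tfrac12\ell(p,e)\in[-\infty,\infty)
\]
is upper semicontinuous on $M\times S^n$. For a given $t\in\R$, write
$R_ex=x-2(\langle x,e\rangle-t)e$ for the reflection in the hyperplane
$\langle x,e\rangle=t$. The definition of $\alpha$ gives the following property.
\begin{enumerate}
\item[(R)] If $\alpha(p,e)\le t<\langle F(p),e\rangle$, then
$\langle\nu(p),e\rangle>0$, and the segment from $F(p)$ to $R_eF(p)$ lifts to
$\Omega$ starting at $p$.
\end{enumerate}

Part (a) of the next proposition is the argument of \cite{KKS}, carried out on
$\Omega$. Part (b) is what replaces compactness.

\begin{proposition}\label{prop:reflection}
Let $t\in\R$ and $e\in S^n$.
\begin{enumerate}
\item[(a)] If $\alpha(\cdot,e)$ has a local maximum on $M$ with value $t$, then
$R_eF(M)=F(M)$.
\item[(b)] Suppose that $\alpha\le t$ on $M\times E$, where $E$ is a
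neighborhood of $e$ in $S^n$. Suppose also that $\alpha(p_j,e_j)\to t$ for some
$e_j\to e$ and some $p_j\in M$ with $F(p_j)$ bounded. Then $F$ is a
diffeomorphism onto a round sphere.
\end{enumerate}
\end{proposition}

\begin{proof}
In (a), let all $p_j$ equal the local maximum point, and put $e_j=e$ and
$E=\{e\}$. Let $q_j\in M$ be the endpoint of the geodesic that defines
$\ell(p_j,e_j)$, with $q_j=p_j$ if this length is zero. In either case
$\langle\nu(q_j),e_j\rangle\le0$. Pass to a subsequence along which
$F(p_j)\to x$ and $\ell(p_j,e_j)\to\ell<\infty$, and along which the sheets
through $p_j$ and $q_j$ converge smoothly to graphs $\Sigma$ and $\Sigma'$.
These graphs have $A\in\Gamma_k$ and the same $\sigma_k$ as $M$. Denote their
normals by $\nu$ and $\nu'$, and put $h=\langle\cdot,e\rangle$. Then
\[
 h(x)=t+\ell/2,\qquad x'=R_ex\in\Sigma',\qquad\langle\nu'(x'),e\rangle\le0 .
\]

\emph{Claim.} There is a nonempty open piece
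$\Sigma_1\subset\Sigma\cap\{h>t\}$ such that $R_e\Sigma_1\subset\Sigma'$, and
such that $R_{e'}\Sigma_1$ lies on the closed inner side of $\Sigma'$ for all
$e'\in E$ near $e$.

Suppose first that $\ell>0$. Then (R) applies to all $(\tilde p,e')$ with
$\tilde p$ in a small uniform disc about $p_j$ and $e'\in E$ near $e$. The
endpoint of the lifted segment depends continuously on $(\tilde p,e')$ and lies
over a small ball about $x'$. For $(p_j,e_j)$ it is within distance
$2(t-\alpha(p_j,e_j))\to0$ of $q_j$. By connectedness, all these endpoints lie
in the inner neighborhood of $q_j$. In the limit, $R_{e'}$ maps a neighborhood
of $x$ in $\Sigma$ to the closed inner side of $\Sigma'$.

We have $\langle\nu(x),e\rangle>0$. In (a) this is part of (R). In (b) it holds
because $\langle\nu(x),e'\rangle\ge0$ for all $e'$ near $e$. Now $R_e\Sigma$
touches $\Sigma'$ from one side at $x'$. Its reflected normal has negative
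$e$-component, so it equals $\nu'(x')$ rather than $-\nu'(x')$. The strong
maximum principle gives the claim.

Suppose next that $\ell=0$. Then $q_j$ lies in the inner neighborhood of $p_j$
for large $j$, so $\Sigma'=\Sigma$ near $x$ and $\langle\nu(x),e\rangle\le0$. If
this inequality were strict, (R) would give $h\le t=h(x)$ on $\Sigma$ near $x$.
Then $\nu(x)=-e$, and \eqref{eq:hess} would give $A\le0$ at $x$, contrary to
$H>0$. Hence $\langle\nu(x),e\rangle=0$.

The segments in (R) are now short and stay in the inner neighborhood of $p_j$.
So for $e'\in E$ near $e$, the map $R_{e'}$ sends the part of
$\Sigma\cap\{\langle\cdot,e'\rangle>t\}$ near $x$ to the closed inner side of
$\Sigma$. Write $\Sigma$ as the graph, in the direction $\nu(x)$, of a function
$u(w,z)$ with $z=h-t$. The function $u(w,-z)-u(w,z)$ is nonnegative for $z\ge0$
and vanishes to first order at the origin. By Hopf's lemma and the strong
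maximum principle it vanishes near the origin. This proves the claim in the
second case.

In (a), the claim says that the complete analytic immersions $F$ and
$R_e\circ F$ have an open piece of image in common. The resulting local isometry
extends to the universal covers, and by analyticity the images coincide.

In (b), fix $x_1\in\Sigma_1$. The point $R_{e'}x_1$ stays on one side of
$\Sigma'$ and lies on $\Sigma'$ for $e'=e$. So its derivative with respect to
$e'$ in any direction $v\perp e$ is tangent to $\Sigma'$. This derivative is
$-2\langle x_1,v\rangle e-2(\langle x_1,e\rangle-t)v$. Put $\zeta=x_1-te$ and
reflect back by $R_e$. We find that
\[
 \langle\zeta,v\rangle e-\langle\zeta,e\rangle v\in T_{x_1}\Sigma
 \qquad\text{for every }v\perp e .
\]
Since $\langle\zeta,e\rangle>0$, these vectors span $\zeta^\perp$. Thus a
component of $\Sigma_1$ is an open piece of a sphere centered at $te$. By
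analyticity, $A=\kappa\Id$ on $\Sigma$, with $\kappa$ as in
Lemma~\ref{lem:control}.

It follows that $A-\kappa\Id\to0$ uniformly on the intrinsic balls of radius
$2\pi/\kappa$ about $p_j$. To see this, take any sequence of points in these
balls, and join them to $p_j$ by chains of a fixed number of overlapping sheets.
Along a subsequence the chains converge to a chain of overlapping analytic
graphs, and the identity $A=\kappa\Id$ passes from each graph to the next.

By the Bonnet--Myers argument, for large $j$ no geodesic of length $2\pi/\kappa$
from $p_j$ is minimizing. So $M$ is compact. Then a subsequence of $p_j$
converges in $M$, and $\Sigma$ is a sheet of $M$ itself. Hence $A=\kappa\Id$ on
$M$, and $F$ covers a round sphere. The covering is trivial because $n\ge2$.
\end{proof}

\section{The sphere theorem and the cylindrical case}\label{sec:proofs}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:sigma-k}}]
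With $e_0,a,b$ as in \eqref{eq:cone}, let $E=\{e\in S^n:|e-e_0|\le a/2\}$. Then
\begin{equation}\label{eq:upper}
 \alpha(p,e)\le\langle F(p),e\rangle\le b-\tfrac a2|F(p)|
 \qquad\text{on }M\times E .
\end{equation}
Fix $p_0\in M$. There is a direction $e_1$ in the interior of $E$ with
$\alpha(p_0,e_1)>-\infty$. Otherwise the geodesics from $p_0$ would give a
section over an open cone. This cone contains arbitrarily large balls, contrary
to \eqref{eq:inradius} and $H\ge n\kappa$.

Moving the origin to $-Le_1$ replaces $\alpha$ by
$\alpha_L=\alpha+L\langle e_1,e\rangle$. For $L>0$ put
$t=\sup_{M\times E}\alpha_L$, so that
\[
 L+\alpha(p_0,e_1)\le t\le L+b .
\]
Take a maximizing sequence $(p_j,e_j)$, $j\ge2$, with $e_j\to e$. By
\eqref{eq:upper}, $F(p_j)$ is bounded and $t\le b+L\langle e_1,e\rangle$. Hence
\[
 1-\langle e_1,e\rangle\le\frac{b-\alpha(p_0,e_1)}{L}.
\]
For large $L$ this puts $e$ in the interior of $E$.
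Proposition~\ref{prop:reflection}(b), applied with the new origin, completes the
proof.
\end{proof}

This also proves Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. The next
proof adapts the tilted planes of \cite{KKS} to the filling.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:cylinder}}]
Regard the last coordinate $z$ as a proper function on $M$. If it is bounded on
one side, Theorem~\ref{thm:sigma-k} applies. So assume that $z(M)=\R$. A
reflection preserving $F(M)$ preserves its asymptotic directions
$\pm\partial_z$. The normal of its hyperplane is therefore horizontal or
vertical. Since $G(\Omega)\subset K$, the function $\alpha(\cdot,e)$ is finite
for every $e\ne\pm\partial_z$.

Fix a horizontal unit vector $e$ and put
$\bar\alpha(s)=\max_{\{z=s\}}\alpha(\cdot,e)$. We claim that
\begin{equation}\label{eq:monotone}
 \alpha(p,e)\le\bar\alpha(s)\qquad\text{whenever }z(p)>s .
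\end{equation}
For small $\vartheta>0$ let
$e_\vartheta=\cos\vartheta\,e-\sin\vartheta\,\partial_z$. On $\{z\ge s\}$ the
function $\alpha(\cdot,e_\vartheta)$ tends to $-\infty$ at infinity, so it
attains its maximum. By Proposition~\ref{prop:reflection}(a), it does so on
$\{z=s\}$. By upper semicontinuity, \eqref{eq:monotone} holds at $p$ as soon as
there are points $p_\vartheta\to p$ with
$\liminf_{\vartheta\to0}\alpha(p_\vartheta,e_\vartheta)\ge\alpha(p,e)$.

If $\langle\nu(p),e\rangle<0$, take $p_\vartheta=p$. If
$\langle\nu(p),e\rangle>0$, let $q\in M$ be the endpoint of the geodesic that
defines $\ell(p,e)$. Let $p_\vartheta$ be the point near $p$ where the sheet
through $p$ meets the line $F(q)+\R e_\vartheta$. The geodesic from
$p_\vartheta$ with velocity $-e_\vartheta$ either meets $M$ earlier or arrives
at $q$. Thus
\[
 \ell(p_\vartheta,e_\vartheta)\le|F(p_\vartheta)-F(q)|\to\ell(p,e),
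\]
as required.

It remains to treat points with $\langle\nu(p),e\rangle=0$. By translation
invariance, $\langle\nu,e\rangle$ solves the linearization of the curvature
equation, which is elliptic. If it were nonnegative near $p$, it would vanish
near $p$, and hence everywhere by analyticity. Then $F(M)$ would contain a
horizontal line, which is impossible. So $p$ is a limit of points with
$\langle\nu,e\rangle<0$. At those points and at $p$ we have
$\alpha=\langle F,e\rangle$, and \eqref{eq:monotone} follows by continuity.

Thus $\bar\alpha$ is nonincreasing. Reversing $z$ shows that it is constant, so
$\alpha(\cdot,e)$ attains its maximum on $M$. By
Proposition~\ref{prop:reflection}(a), $F(M)$ has a hyperplane of symmetry normal
to $e$. All these hyperplanes contain the vertical line through the circumcenter
$c$ of the horizontal projection of $F(M)$. Hence $F(M)$ is invariant under the
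rotations about this axis. Since $F(M)$ has measure zero, the rotational Killing
fields are tangent to every sheet.

Off the axis, the trace of $A$ along an orbit is
$(n-1)\langle\nu,\partial_r\rangle/r$, where $r=|\bar x-c|$. It is positive
because $P_1>0$. So $z$ has no critical point off the axis. A point on the axis
would be umbilical with vertical normal, hence a nondegenerate local extremum of
$z$. As $z$ is proper and has no critical points of any other kind, Morse theory
and connectedness would then bound $z$ on one side. Therefore $M$ misses the
axis, and $z$ is a proper submersion with connected fibers. Each fiber covers a
round $(n-1)$-sphere about the axis, and it does so once because $n\ge3$. This
is the assertion.
\end{proof}

\subsection{The remaining case}

We have not removed the curvature bound from Theorem~\ref{thm:main}. It is used
to find an elliptic point, to obtain the uniform collar and the compact families
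of Section~\ref{sec:filling}, and to pass to limits of sheets in
Section~\ref{sec:reflection}. In particular, we do not know whether every
complete bounded hypersurface of constant positive scalar curvature is a sphere.
By Theorem~\ref{thm:main}, a nonround example whose convex hull contains no line
would have to be nonproper, and would contain points $p_j$ with $F(p_j)$
convergent and $|H(p_j)|\to\infty$.

\begin{thebibliography}{99}

\bibitem{Alex} A. D. Alexandrov, \emph{A characteristic property of spheres},
Ann. Mat. Pura Appl. \textbf{58} (1962), 303--315.

\bibitem{AG} A. Andreotti and H. Grauert, \emph{Th\'eor\`emes de finitude pour
la cohomologie des espaces complexes}, Bull. Soc. Math. France \textbf{90}
(1962), 193--259.

\bibitem{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, \emph{The Dirichlet
problem for nonlinear second order elliptic equations, III}, Acta Math.
\textbf{155} (1985), 261--301.

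\bibitem{CY} S.-Y. Cheng and S.-T. Yau, \emph{Hypersurfaces with constant scalar
curvature}, Math. Ann. \textbf{225} (1977), 195--204.

\bibitem{Dines} L. L. Dines, \emph{On the mapping of quadratic forms}, Bull.
Amer. Math. Soc. \textbf{47} (1941), 494--498.

\bibitem{Esch} J.-H. Eschenburg, \emph{Local convexity and nonnegative
curvature---Gromov's proof of the sphere theorem}, Invent. Math. \textbf{84}
(1986), 507--522.

\bibitem{FN} F. Fontenele and R. A. N\'u\~nez, \emph{A characterization of round
spheres in space forms}, Pacific J. Math. \textbf{297} (2018); arXiv:1706.04644.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential
Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Gr91} M. Gromov, \emph{Sign and geometric meaning of curvature}, Rend.
Sem. Mat. Fis. Milano \textbf{61} (1991), 9--123.

\bibitem{Gr14} M. Gromov, \emph{Plateau--Stein manifolds}, Cent. Eur. J. Math.
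\textbf{12} (2014), 923--951.

\bibitem{HS} G. Huisken and C. Sinestrari, \emph{Mean curvature flow with
surgeries of two-convex hypersurfaces}, Invent. Math. \textbf{175} (2009),
137--221.

\bibitem{Kor} N. J. Korevaar, \emph{Sphere theorems via Alexandrov for constant
Weingarten curvature hypersurfaces---Appendix to a note of A. Ros},
J. Differential Geom. \textbf{27} (1988), 221--223.

\bibitem{KKS} N. J. Korevaar, R. Kusner and B. Solomon, \emph{The structure of
complete embedded surfaces with constant mean curvature}, J. Differential Geom.
\textbf{30} (1989), 465--503.

\bibitem{Leite} M. L. Leite, \emph{Rotational hypersurfaces of space forms with
constant scalar curvature}, Manuscripta Math. \textbf{67} (1990), 285--304.

\bibitem{Li} F. Li, \emph{Sphere theorems for immersed hypersurfaces with
constant scalar curvature}, arXiv:2609.29673 (2026). We cite the version with
this title; another version is entitled \emph{A sharp Heintze--Karcher
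inequality for immersed hypersurfaces in space forms}.

\bibitem{Meeks} W. H. Meeks III, \emph{The topology and geometry of embedded
surfaces of constant mean curvature}, J. Differential Geom. \textbf{27} (1988),
539--552.

\bibitem{Morrey} C. B. Morrey, \emph{On the analyticity of the solutions of
analytic non-linear elliptic systems of partial differential equations, I},
Amer. J. Math. \textbf{80} (1958), 198--218.

\bibitem{Omori} H. Omori, \emph{Isometric immersions of Riemannian manifolds},
J. Math. Soc. Japan \textbf{19} (1967), 205--214.

\bibitem{Ros87} A. Ros, \emph{Compact hypersurfaces with constant higher order
mean curvatures}, Rev. Mat. Iberoam. \textbf{3} (1987), 447--453.

\bibitem{Ros88} A. Ros, \emph{Compact hypersurfaces with constant scalar
curvature and a congruence theorem}, J. Differential Geom. \textbf{27} (1988),
215--220.

\bibitem{Rosenberg} H. Rosenberg, \emph{Hypersurfaces of constant curvature in
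space forms}, Bull. Sci. Math. \textbf{117} (1993), 211--239.

\bibitem{Wente} H. C. Wente, \emph{Counterexample to a conjecture of H. Hopf},
Pacific J. Math. \textbf{121} (1986), 193--243.

\bibitem{Yau} S.-T. Yau, \emph{Problem section}, in: Seminar on Differential
Geometry, Ann. of Math. Stud. \textbf{102}, Princeton Univ. Press, 1982,
669--706.

\bibitem{YYZ} S.-T. Yau, J. You and H. Zhang, \emph{Immersed hypersurfaces with
nonnegative first Newton transformation}, arXiv:2609.26665 (2026). An earlier
version, by You and Zhang, treats $P_1>0$.

\end{thebibliography}

\end{document}
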